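\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand\E{\mathbb{E}}
\newcommand\Prob{\mathbb{P}}
\newcommand\G{\mathbb{G}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cE{\mathcal{E}}

\title{The Hitting Time of Cliques\\ between the Semi-Random Process and $\G(n,p)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In each round of the $s$-semi-random process, Builder joins a random vertex to one of $s$ random candidates. We determine the number of rounds needed to build $K_d$, up to a polylogarithmic factor, for every fixed $d$ and every $s$. This settles a conjecture of Akhmejanova and Kupavskii. Their formula is correct whenever it predicts at most $n$ rounds. For every $d\ge5$, it is too small by a power of $n$ throughout the interior of the remaining range. The lower bound also gives the exponent for $K_5$ in the Achlioptas process, and shows that finding $K_d$ in an infinite random graph takes $p^{-2d/3+O(1)}$ edge queries.
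\end{abstract}

\tableofcontents

\section{Introduction}

The threshold for a fixed clique in $\G(n,p)$ is given by its expected number of copies. The picture changes when a player sees the random edges one after another and may keep only a few of them. Early edges must then be chosen before it is known which of them will lie in a clique, and the threshold measures the price of this ignorance.

Akhmejanova and Kupavskii \cite{AK} introduced a process in which the amount of choice is a parameter $s$. It is the random graph process for $s=1$ and the semi-random process for $s=n-1$. They found the hitting times of $K_3$ and $K_4$ and conjectured a formula for all cliques. We find the hitting time of every clique in the whole range of $s$. It follows their formula as long as the number of rounds is at most $n$, and then departs from it.

\subsection{Model definitions and notation}

Let $1\le s\le n-1$. The \emph{$s$-semi-random process} begins with no edges on $[n]$. In round $t$, independently of the past, a uniform vertex $u_t$ and a uniform $s$-subset $S_t$ of $[n]\setminus\{u_t\}$ are revealed. Builder then joins $u_t$ to a vertex of $S_t$ of his choice. He may use private randomness, and repeated edges are ignored.

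As in \cite{AK}, we write $\tau(K_d,s)\le m$ if some strategy builds $K_d$ within $m$ rounds with high probability (whp), and $\tau(K_d,s)>m$ if every strategy whp fails to do so. The integer $d\ge3$ is fixed. Implicit constants may depend on $d$ but not on $s$. Put
\[
 r_j:=\binom d2-\binom j2,\qquad
 \alpha:=\frac{\log s}{\log n}\in[0,1),\qquad
 m(\nu):=\frac{n^{2-1/\nu}}{s}.
\]
After $m(\nu)$ rounds, the density of the pairs offered to Builder is of order $n^{-1/\nu}$. We write $y^+=\max\{y,0\}$.

\subsection{Previous work}

For the ordinary semi-random process, the hitting time of a fixed graph is governed by its degeneracy \cite{BHKPSS,BMPR}. For general $s$, define
\[
 M_d(n,s):=\max_{1\le j\le d-1}n^{2-d/r_j}s^{-r_{j+1}/r_j}=m(\nu_0),
 \qquad\text{where}\quad
 \nu_0:=\max_{1\le j\le d-1}\frac{r_j}{d-j\alpha}.
\]
Akhmejanova and Kupavskii \cite[Theorem~2]{AK} proved that, for every $\omega(n)\to\infty$,
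\begin{equation}\label{eq:AK}
 \tau(K_d,s)>M_d(n,s)/\omega(n).
\end{equation}
They conjectured that $M_d$ is the true hitting time and confirmed this for $d=3,4$.

Similar gaps occur in three related models. In the Achlioptas process, one of $r$ random non-edges is added in each round. For $r=n^{o(1)}$, Krivelevich and Sp\"ohel \cite{KS} placed the threshold for $K_5$ between $n^{3/2}r^{-9/10}$ and $n^{3/2}r^{-7/8}$.

In the budget-constrained process of Frieze, Krivelevich and Michaeli \cite{FKM}, the player sees the first $t$ edges of the random graph process and may buy a limited number of them on arrival. For $n^{3/2}\le t\le n^{13/8}$, Antoniuk, Espuny D\'iaz, Petrova and Stojakovi\'c \cite{AEPS} showed that a budget of $\omega(n^{12}/t^7)$ suffices for $K_5$ when it is at most $t$. They conjectured that this is optimal.

Finally, let $f(K_d,p)$ be the number of adaptive edge queries needed to find $K_d$ with probability at least $1/2$ in an infinite random graph of density $p$. Conlon, Fox, Grinshpun and He \cite{CFGH} proved
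\[
 \Omega\bigl(p^{-(2-\sqrt2)d+O(1)}\bigr)\le f(K_d,p)\le O\bigl(p^{-2d/3+c_d}\bigr)\qquad(d\ge4),
\]
with explicit constants $0<c_d\le2/3$, where $c_d=2/3$ for $d\equiv1\pmod 3$. They conjectured that the upper exponent is correct, and proved it for $d=4,5$.

\subsection{Our results}

Let $\nu\ge1/(1-\alpha)$, which is equivalent to $m(\nu)\ge n$, and put $a=\lfloor\alpha\nu\rfloor$. Call $\nu$ \emph{admissible} if some integer $c$ with $a<c\le d-2$ satisfies both
\begin{align}
 \bigl(d-a-(c-a)\alpha\bigr)\nu&\ge r_c+\binom{c-a}2-a,\label{eq:adm1}\\
 (2-\alpha)\nu+(d-c-2)(\nu-c)^+&\ge\binom{d-c}2.\label{eq:adm2}
\end{align}
If $M_d>n$, there is a least admissible number $\nu^*$ (Lemma~\ref{lem:exists}). Define
\[
 M_d^*(n,s):=\begin{cases}M_d(n,s),&M_d(n,s)\le n,\\ m(\nu^*),&M_d(n,s)>n.\end{cases}
\]

\begin{theorem}[All cliques]\label{thm:main}
For every $d\ge3$ there is a constant $C$ such that, for all $1\le s\le n-1$ and every $\omega(n)\to\infty$,
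\[
 \frac{M_d^*(n,s)}{(\log n)^C}<\tau(K_d,s)\le\omega(n)M_d^*(n,s).
\]
If $M_d\le n$, then $(\log n)^C$ can be replaced by $\omega(n)$.
\end{theorem}

The two conditions describe a strategy. Builder can watch only about $n/s$ pairs at each vertex. He therefore takes the first $c$ vertices of the clique from small sets, the first $a$ of these being especially small, and leaves the other $d-c$ vertices unrestricted. Condition \eqref{eq:adm1} says that a clique of this kind is expected to be offered. Condition \eqref{eq:adm2} says that few enough pairs remain relevant for the edges among the last $d-c$ vertices.

Note that $M_d\le n$ if and only if $\alpha\ge\alpha_d:=\max_{1\le j\le d-2}(r_j-d)/r_{j+1}$.

\begin{corollary}[The conjecture]\label{cor:conj}
The conjecture of \cite{AK} holds for all $d\ge3$ when $s\ge n^{\alpha_d}$. If $d\ge5$ and $s=n^{\beta+o(1)}$ for a fixed $0<\beta<\alpha_d$, then $\tau(K_d,s)>n^{\varepsilon}M_d(n,s)$ for some $\varepsilon=\varepsilon(d,\beta)>0$.
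\end{corollary}

For example, $\alpha_5=4/7$, $\alpha_6=2/3$, and
\begin{align}
 M_5^*(n,s)&=n^{3/2}s^{-7/8}&&(s\le n^{4/7}),\label{eq:K5}\\
 M_6^*(n,s)&=\min\bigl\{n^{8/5}s^{-13/15},\ n^{21/13}s^{-12/13}\bigr\}&&(s\le n^{2/3}).\label{eq:K6}
\end{align}
Thus the hitting time of $K_6$ is not a maximum of monomials in $n$ and $s$ at all.

The lower bound uses little about the process, and it applies to the other three models as well.

\begin{theorem}[Related processes]\label{thm:other}
The following hold with constants $C$ depending only on the clique.
\begin{enumerate}
\item[(a)] For $1\le r\le n$, every strategy in the Achlioptas process whp fails to create $K_5$ within $n^{3/2}r^{-7/8}/(\log n)^C$ rounds. For $n^{3/2}\le t\le n^{13/8}$, every strategy in the budget-constrained process whp fails to create $K_5$ with budget $n^{12}t^{-7}/(\log n)^C$.
\item[(b)] If $d=3k+1\ge7$, then $f(K_d,p)\ge p^{-2k}/(\log(1/p))^C$ as $p\to0$.
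\end{enumerate}
\end{theorem}

These bounds match the upper bounds of \cite{KS,AEPS,CFGH} quoted above, up to polylogarithmic factors. Since $f(K_d,p)$ is nondecreasing in $d$, part (b) gives $f(K_d,p)=p^{-2d/3+O(1)}$ for every fixed $d$ as $p\to0$, with an absolute constant in the exponent.

\section{Preliminaries}

Logarithms are natural, and we ignore rounding when it only affects constants. The first lemma is a version of \cite[Lemma~12]{AK}, with the same proof, that allows an arbitrary constant in the degree bound.

\begin{lemma}[Watching pairs]\label{lem:watch}
Let $D$ be a constant, $m\to\infty$ and $p=ms/n^2\le1/2$. Let $\vec F$ be an oriented graph on $[n]$ with out-degrees at most $Dn/s$. In a random number of rounds, which is $O_D(m)$ whp, Builder can add to his graph a set of arcs of $\vec F$ that contains each arc independently with probability $p$.
\end{lemma}

\begin{proof}
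Builder plays a Poisson number of rounds with mean $2(1+2D)m$. He chooses a uniform out-neighbour of $u_t$ in $S_t$ whenever there is one. Given that $u_t=x$ and $y\in S_t$, the expected number of other out-neighbours of $x$ in $S_t$ is at most $2D$. By Jensen's inequality, an arc $x\to y$ is chosen in a given round with probability at least $s/((1+2D)n^2)$. By Poisson splitting, the arcs appear independently, each with probability at least $1-e^{-2p}\ge p$. Builder thins them to probability exactly $p$.
\end{proof}

The second lemma is the deletion lemma of R\"odl and Ruci\'nski \cite{RR}.

\begin{lemma}[Deletion]\label{lem:delete}
Let $\mathcal S$ be a finite family of $k$-subsets of a ground set, with repetitions allowed. Let $\Gamma$ contain each element independently with probability $p$, and put $\mu=|\mathcal S|p^k$. For every integer $\ell\ge1$, with probability at least $1-2^{-\ell}$ there is a set $\cE$ of at most $k\ell$ elements such that $\Gamma\setminus\cE$ contains at most $2\mu$ members of $\mathcal S$.
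\end{lemma}

\begin{proof}
If there is no such $\cE$, greedy selection gives more than $(2\mu)^\ell$ sequences of $\ell$ pairwise disjoint members contained in $\Gamma$. The expected number of such sequences is at most $\mu^\ell$. Apply Markov's inequality.
\end{proof}

It is convenient to measure everything in powers of $1/p$. Given $\nu$, put $m=m(\nu)$, $p=ms/n^2$, $\sigma=\alpha\nu$, $\lambda=\nu-\sigma$ and $a=\lfloor\sigma\rfloor$. Then
\[
 n=p^{-\nu},\qquad s=p^{-\sigma},\qquad n/s=p^{-\lambda},\qquad m=p^{1-\nu-\lambda},
\]
and $m\ge n$ if and only if $\lambda\ge1$. Define
\begin{align*}
 E(z)&:=(d-z)\nu-r_z=\sum_{i=z}^{d-1}(\nu-i),\qquad R(z):=\nu+\lambda-1+E(z),\\
 P(b,c)&:=b+(c-b)\lambda-\binom{c-b}2+E(c),\\
 Q(c)&:=\nu+\lambda-\binom{d-c}2+(d-c-2)(\nu-c)^+.
\end{align*}
Conditions \eqref{eq:adm1} and \eqref{eq:adm2} read $P(a,c)\ge0$ and $Q(c)\ge0$. For $0\le b<c\le d-2$, direct expansion gives
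\begin{equation}\label{eq:PR}
 P(b,c)=R(b+2)-(c-b-1)(\sigma-b).
\end{equation}
Also, for $0\le c\le d-2$, we have $R(c+2)=\nu+\lambda-\binom{d-c}2+(d-c-2)(\nu-c)$, so
\begin{equation}\label{eq:QR}
 R(c+2)\le Q(c),\qquad\text{with equality if }\nu\ge c.
\end{equation}

\begin{lemma}\label{lem:exists}
If $M_d>n$, then the least admissible number $\nu^*$ exists, $\nu^*\le2d$ and $\alpha\nu^*\le d-3$.
\end{lemma}

\begin{proof}
Start at $\nu=1/(1-\alpha)<\nu_0$, where $\lambda=1$. Some $j$ has $j+(d-j)\nu<r_j$, so $\nu<\frac{d+j-1}2-\frac j{d-j}\le d-2$. Hence $\sigma<d-3$. Increase $\nu$ until $\sigma=d-3$ or $\lambda=(d-1)/2$. At that point $\lambda\ge(d-a-1)/2$, and therefore
\[
 P(a,d-2)\ge(d-a)\lambda-\binom{d-a}2\ge0,\qquad Q(d-2)=\nu+\lambda-1\ge0.
\]
So this $\nu$ is admissible. The infimum of the admissible numbers is admissible because $\lfloor\alpha\nu\rfloor$ is right-continuous.
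\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conj} from Theorem~\ref{thm:main}]
Only the second assertion needs proof. The function
\[
 \Phi(\nu):=\min_{1\le j\le d-1}\bigl(j\lambda+E(j)\bigr)=\min_{1\le j\le d-1}\bigl((d-j\alpha)\nu-r_j\bigr)
\]
vanishes at $\nu_0$ and is increasing, with slope at most $d$. Take $\nu=\nu^*$ and a corresponding $c$. Consecutive terms in the minimum differ by $j-\sigma$, so the minimum is attained at $j=a+1$. Hence
\[
 0\le P(a,c)=\Phi(\nu)-a(\lambda-1)-(c-a-1)(\sigma-a).
\]
In particular $\nu^*\ge\nu_0$. If $a\ge1$, then $\Phi(\nu)\ge\lambda-1$. If $a=0$ and $c\ge2$, then $\Phi(\nu)\ge\sigma$. If $a=0$ and $c=1$, then $0\le Q(1)=R(3)=\Phi(\nu)-(\nu-2)$. In all cases
\[
 d(\nu^*-\nu_0)\ge\min\{(1-\alpha)\nu_0-1,\ \alpha\nu_0,\ \nu_0-2\}.
\]
The right side is continuous in $\alpha$. It is positive for $0<\alpha<\alpha_d$ and $d\ge5$, since $\nu_0>(d-1)/2$. As $\nu^*\le2d$, this gives $M_d^*\ge n^{2\varepsilon}M_d$ for some $\varepsilon>0$.
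\end{proof}

To check \eqref{eq:K5} and \eqref{eq:K6}, let $\alpha<\alpha_d$. For $d=5$, the conditions for $(a,c)=(0,1)$ and $(1,2)$ both reduce to $(4-\alpha)\nu\ge8$, while $(0,2)$ requires the stronger inequality $(5-2\alpha)\nu\ge10$. For $d=6$, the first two pairs give $(5-\alpha)\nu\ge13$ and the third gives $(6-2\alpha)\nu\ge15$. Increasing $c$ only strengthens \eqref{eq:adm1}, and $a\ge2$ forces a larger $\nu$.

\section{The upper bound for cliques}

By independent repetition, it suffices to build $K_d$ in $O(M_d^*)$ rounds with probability bounded away from zero. Our strategies extend the star constructions of \cite{KS,AK} and are close in spirit to the search strategies of \cite{CFGH}.

\subsection{A general construction}

Fix $c<d$, numbers $\theta_1,\dots,\theta_d\in[0,\nu]$ and $\gamma\ge0$. For a graph $F$ whose vertices lie in $[d]$, and a set $S$ of its vertices, define the \emph{weight}
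\[
 w_F(S):=\sum_{i\in S}\theta_i-e(F[S])-\gamma\mathbf 1_{\{[c]\subseteq S\}}.
\]
We write $w$ for $w_{K_d}$.

\begin{lemma}[Construction]\label{lem:construct}
Suppose that $m\to\infty$, $p\le1/2$, and the following hold.
\begin{enumerate}
\item[(A)] $w(S)\ge0$ for all $S\subseteq[d]$.
\item[(B)] For all $1\le k<l\le d$ there is a graph $F$ on a set $T\ni k,l$ such that every edge of $F$ meets $[k-1]$, and $w_F(T)-w_F(S)\le\lambda$ whenever $l\in S\subseteq T\setminus\{k\}$.
\end{enumerate}
Then Builder can build $K_d$ in $O(m)$ rounds with probability bounded away from zero.
\end{lemma}

\begin{proof}
Take disjoint sets $V_i\subseteq[n]$ of size $\lceil p^{-\theta_i}/(2d)\rceil$. Mark each tuple of $V_1\times\dots\times V_c$ independently with probability $p^\gamma$. Builder will generate a $d$-partite graph $\Gamma$ on these sets, with independent edges of probability $p$. A \emph{marked copy} of a graph $F$ on $T$ is a tuple $x\in\prod_{i\in T}V_i$ with $x_ix_j\in\Gamma$ for all edges $ij$ of $F$, such that $(x_1,\dots,x_c)$ is marked if $[c]\subseteq T$.

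Builder treats the pairs $k<l$ in lexicographic order. Let $F$ be given by (B). For $y\in V_l$, let $\Lambda_{kl}(y)$ be the set of $y'\in V_k$ such that some marked copy of $F$ has $x_k=y'$ and $x_l=y$. This set is determined by the earlier stages. Builder applies Lemma~\ref{lem:watch} to the arcs from $y$ to $\Lambda_{kl}(y)$, for all $y$ with $|\Lambda_{kl}(y)|\le Dn/s$. Here $D$ is a large constant. He decides the other pairs between $V_k$ and $V_l$ by private coins; these edges belong to $\Gamma$ but need not belong to his graph. The resulting $\Gamma$ has the stated distribution.

Let $X$ count the marked copies $x$ of $K_d$. Let $Y$ count those with $|\Lambda_{kl}(x_l)|\le Dn/s$ for all $k<l$. Every copy counted by $Y$ lies in Builder's graph. Condition on a given $x$ being a marked copy of $K_d$, and classify the marked copies of $F$ through $x_l$ by the set $S$ of coordinates in which they agree with $x$. Those with $k\in S$ contribute only $x_k$ to $\Lambda_{kl}(x_l)$. By (B), the conditional expectation of $|\Lambda_{kl}(x_l)|$ is therefore at most
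\[
 1+\sum_{l\in S\subseteq T\setminus\{k\}}O\bigl(p^{w_F(S)-w_F(T)}\bigr)=O(n/s).
\]
For large $D$, Markov's inequality gives $\E Y\ge\E X/2$. Classifying pairs of copies in the same way and using (A), we get
\[
 \E X^2=O\Bigl((\E X)^2\sum_{S\subseteq[d]}p^{w(S)}\Bigr)=O\bigl((\E X)^2\bigr).
\]
Hence $\Prob(Y>0)\ge(\E Y)^2/\E X^2=\Omega(1)$.
\end{proof}

In both applications $\nu\le2d$ and $m\ge\sqrt n$, so the assumptions on $m$ and $p$ hold. The sequence $\theta_i$ will be nondecreasing. Thus, when $\gamma=0$, it is enough to check (A) for the initial segments $[z]$.

\subsection{\texorpdfstring{The case $M_d\le n$}{At most n rounds}}

Take $\nu=\nu_0$. Then $\lambda\le1$ and $\nu\le d-1$, so $c:=a+1\le d-1$. Put $\gamma=0$ and
\[
 \theta_i=\lambda+i-1\quad(i\le c),\qquad\theta_i=\nu\quad(i>c).
\]
We have $w([z])=z\lambda$ for $z\le c$. The function $w([z])$ is concave for $c\le z\le d$, and $w([d])=(d-c\alpha)\nu-r_c\ge0$ by the definition of $\nu_0$. This proves (A).

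For (B), let $b=\min\{k-1,c\}$ and $T=[b]\cup\{k,l\}$. Let $F$ be the complete graph on $T$ without the edge $kl$. If $S$ consists of $l$ and $h$ elements of $[b]$, then
\[
 w_F(S)\ge\theta_l+h(\lambda-1)\ge\theta_l+b(\lambda-1)=w_F(T)-(\theta_k-b).
\]
Finally, $\theta_k-b$ equals $\lambda$ if $k\le c$, and equals $\nu-c\le\lambda$ otherwise. Together with \eqref{eq:AK}, this proves Theorem~\ref{thm:main} when $M_d\le n$.

\subsection{\texorpdfstring{The case $M_d>n$}{More than n rounds}}

Take $\nu=\nu^*$, so that $\lambda\ge1$, and let $c>a$ satisfy $P(a,c)\ge0$ and $Q(c)\ge0$. Put
\[
 \theta_i=i\quad(i\le a),\qquad\theta_i=a+\lambda\quad(a<i\le c),\qquad\theta_i=\nu\quad(i>c).
\]
First let $w^0$ be the weight in $K_d$ with $\gamma=0$. Then $w^0([z])=z$ for $z\le a$. The subsequent increments are
\[
 \lambda,\ \lambda-1,\ \dots,\ \lambda-(c-a-1),\ \nu-c,\ \nu-c-1,\ \dots,
\]
and they decrease because $\sigma<a+1$. Since $w^0([d])=P(a,c)\ge0$, all values of $w^0$ are nonnegative. In particular,
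\[
 g_0:=w^0([c])=P(a,c)-E(c)\ \ge\ g:=\max\{0,-E(c)\}.
\]
Set $\gamma=g_0-g$. This changes only the weights of sets $S\supseteq[c]$. For these, $w(S)=g+\sum_{i=c}^{|S|-1}(\nu-i)$ is concave in $|S|$ and nonnegative at $|S|=c$ and $|S|=d$. So (A) holds.

We verify (B). For $k\le c$, let $b=\min\{k-1,a\}$, and let $F$ be the complete graph on $T=[b]\cup\{k,l\}$ without $kl$. Every relevant $S$ has $w_F(S)\ge\theta_l$. On the other hand, $w_F(T)\le\theta_l+\theta_k-b$, and $\theta_k-b\in\{1,\lambda\}$. This gives (B).

Now let $k>c$. Take $T=[c]\cup\{k,l\}$ if $\nu\ge c$, and $T=[d]$ otherwise. Let $F$ consist of all pairs in $T$ that meet $[c]$. We claim that
\begin{equation}\label{eq:cap}
 w_F(T)=g+(|T|-c)(\nu-c)\le\nu+\lambda.
\end{equation}
If $g=-E(c)=\binom{d-c}2-(d-c)(\nu-c)$, this is exactly $Q(c)\ge0$. Otherwise $g=0$ and $E(c)>0$, so $\nu>c$ and $w_F(T)=2(\nu-c)\le2\lambda\le\nu+\lambda$.

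Suppose that $S\subseteq T$ has $h$ elements in $[a]$, $i$ elements in $[c]\setminus[a]$, and $j\ge1$ other elements. If $[c]\subseteq S$, then $w_F(S)=g+j(\nu-c)$. If not, then
\[
 w_F(S)\ge h(1-i-j)+i(a+\lambda)-\binom i2+j(\nu-i).
\]
The right side is nonincreasing in $h$ and concave in $i$. At $(h,i)=(a,0)$ it is at least $\nu$, and at $(a,c-a)$ it equals $g_0+j(\nu-c)$. So in every case
\[
 w_F(S)\ge\min\{\nu,\ g+j(\nu-c)\}\ge\min\{\nu,\ w_F(T)-(\nu-c)^+\}\ge w_F(T)-\lambda,
\]
by \eqref{eq:cap} and $c>\sigma$. This proves (B), and with it the upper bound in Theorem~\ref{thm:main}.

\section{The lower bound for cliques}

As in \cite{CFGH,AK}, we look at an eventual clique at a critical moment of its construction. Those papers use the vertex cover number of the partial clique; we use its degeneracy. The main new ingredient bounds the number of partial cliques in \emph{every} sparse subgraph of a random graph.

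\subsection{Copies through a small set}

Fix disjoint sets $U_1,\dots,U_d\subseteq[n]$. For a graph $H$ on $[d]$, a \emph{copy} of $H$ in a graph $\Gamma$ is a tuple $x\in U_1\times\dots\times U_d$ with $x_vx_w\in\Gamma$ for all edges $vw$ of $H$.

\begin{lemma}[Counting]\label{lem:count}
There is $C_1=C_1(d)$ such that $\Gamma\sim\G(n,p)$ whp has the following property, uniformly in $p$ and in the sets $U_i$. For every $u\in[d]$, nonempty $I\subseteq N_H(u)$, $y\in U_u$ and $A\subseteq[n]$, the number of copies of $H$ with $x_u=y$ and $x_v\in A$ for all $v\in I$ is at most
\[
 (\log n)^{C_1}|A|\max_{\substack{u\in T\subseteq[d]\\ |T|\ge2}}
 n^{d-|T|}p^{e(H)-e(H[T])}\min\Bigl\{1,\frac{|A|}{np^{|T|-1}}\Bigr\}^{|I\setminus T|}.
\]
\end{lemma}

The set $A$ may depend on $\Gamma$, but it takes only about $|A|\log n$ bits to specify. So it can be atypical for only about that many edges, much as in the presampling method of Unruh \cite{Unruh}. A typical vertex of $A$ meets few exceptional edges and almost determines their other ends. These ends form part of $T$.

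\begin{proof}
Put $L=\lceil\log n\rceil$. We first establish a property of $\Gamma$ and then argue deterministically.

\smallskip\noindent\emph{Counting fans.}
A \emph{scheme} consists of a set $T\subseteq[d]$, a possibly empty sequence $v_1,\dots,v_t$ of distinct vertices outside $T$, and sets $N_i\subseteq N_H(v_i)\cap W_{i-1}$, where $W_i:=[d]\setminus\{v_{i+1},\dots,v_t\}$. There are $O(1)$ schemes. A \emph{fan on $W_i$} is a sequence $x^1,\dots,x^L\in\prod_{w\in W_i}U_w$ whose members agree on $T$ and take $L$ distinct values in each other coordinate.

Let $e_0=e(H[W_0])-e(H[T])$. Let $\cG_0$ be the set of fans on $W_0$ such that $x^k_vx^k_w\in\Gamma$ for all $k$ and all edges $vw$ of $H[W_0]$ not contained in $T$. These are $Le_0$ distinct pairs, so Markov's inequality gives whp
\[
 |\cG_0|\le n^{d+1}\bigl(n^{d-|T|-t}p^{e_0}\bigr)^L.
\]

Given nonempty sets $A_i\subseteq U_{v_i}$ with $|A_1|\le\dots\le|A_t|$, we define $\cG_i$ recursively, so that it depends only on $A_1,\dots,A_i$ and the edges inside $\bigcup_{w\in W_i}U_w$. Condition on the edges inside $\bigcup_{w\in W_{i-1}}U_w$. Each extension of a member of $\cG_{i-1}$ to a fan on $W_i$ with all $x^k_{v_i}\in A_i$ specifies $L|N_i|$ distinct unexposed pairs $x^k_{v_i}x^k_w$, where $k\in[L]$ and $w\in N_i$. Apply Lemma~\ref{lem:delete} to this family of sets of pairs, with $\ell=3dL|A_i|$. Let $\cE_i$ be the first suitable set in a fixed order, or the empty set if there is none. Let $\cG_i$ consist of the extensions whose specified pairs all lie in $\Gamma\setminus\cE_i$. Each pair in $\cE_i$ has exactly one end in $A_i$, and with probability at least $1-2^{-\ell}$,
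\begin{equation}\label{eq:step}
 |\cE_i|\le3d^2L^2|A_i|,\qquad|\cG_i|\le2|\cG_{i-1}|\bigl(|A_i|p^{|N_i|}\bigr)^L.
\end{equation}
If $|A_i|=h$, there are at most $(n+1)^{dh}$ choices for $A_1,\dots,A_i$, because the sizes are nondecreasing. Also $2^{-\ell}\le n^{-2dh}$. By a union bound, whp \eqref{eq:step} holds for all schemes and all such sequences of sets. Then
\begin{equation}\label{eq:fans}
 |\cG_t|\le2^dn^{d+1}\mu^L,\qquad\mu:=n^{d-|T|-t}p^{e_0}\prod_{i=1}^t|A_i|p^{|N_i|}.
\end{equation}
Fix a graph $\Gamma$ with these properties. Let $\cF\ne\varnothing$ be the family of copies to be counted.

\smallskip\noindent\emph{Making the exceptional edges sparse.}
For each $v\in I$, group the values taken by $x_v$ into $O(L)$ dyadic classes according to the number of members of $\cF$ in which they occur. By the pigeonhole principle, we can choose classes $B_v\subseteq A\cap U_v$ such that $\Omega(|\cF|/L^d)$ members have $x_v\in B_v$ for all $v\in I$. Each value in $B_v$ occurs in at most $2|\cF|/|B_v|$ members of $\cF$.

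Order $I$ so that $|B_v|$ is nondecreasing. Consider all schemes whose sequence is a subsequence of this order, taken with $A_i=B_{v_i}$. Let $\cE(v)$ be the union, over these schemes, of the sets $\cE_i$ with $v_i=v$. Then $|\cE(v)|=O(L^2|B_v|)$.

Put $\Delta=L^{d+3}$. Only $O(|B_v|/L^{d+1})$ vertices of $B_v$ lie in more than $\Delta$ pairs of $\cE(v)$. Discard the $O(|\cF|/L^{d+1})$ members in which some $x_v$ is such a vertex. Among the remaining members, keep a constant fraction on which all the sets
\[
 D_v:=\{u\}\cup\{w\ne v:x_vx_w\in\cE(v)\}\qquad(v\in I)
\]
do not depend on $x$. Call the resulting family $\cF'$. It has size $\Omega(|\cF|/L^d)$.

\smallskip\noindent\emph{Choosing $T$.}
Choose $v^*\in I$ with $|D_{v^*}|$ largest, and put $T_0=D_{v^*}\cup\{v^*\}$. Members of $\cF'$ have at most $|A|\Delta^d$ different restrictions to $T_0$. Indeed, $x_u$ is fixed, $x_{v^*}$ has at most $|A|$ values, and each further coordinate then has at most $\Delta$ values.

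We now pass to a spread subfamily, as in \cite{ALWZ}. For $T\supseteq T_0$ and $\xi\in\prod_{w\in T}U_w$, let $\cF'(\xi)$ be the set of members that restrict to $\xi$. Choose $T$ and $\xi$ to maximize $(2dL)^{|T|}|\cF'(\xi)|$. Then
\begin{equation}\label{eq:link}
 |\cF|\le L^{O(1)}|A|\,|\cF'(\xi)|.
\end{equation}
By maximality, each value of a coordinate outside $T$ occurs in at most $|\cF'(\xi)|/(2dL)$ members of $\cF'(\xi)$. Choosing members one at a time, we obtain at least $(|\cF'(\xi)|/2)^L$ fans from $\cF'(\xi)$.

Use the following scheme with this $T$. If $|A|\ge np^{|T|-1}$, its sequence is empty. Otherwise its sequence is $I\setminus T$ in the chosen order, and $N_i=(N_H(v_i)\cap W_{i-1})\setminus D_{v_i}$. Since $\cE_i\subseteq\cE(v_i)$, all our fans belong to $\cG_t$. Taking $L$-th roots in \eqref{eq:fans} gives $|\cF'(\xi)|=O(\mu)$. Every $D_v$ has at most $|T_0|-1\le|T|-1$ elements, so
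\[
 e_0+\sum_{i=1}^t|N_i|\ge e(H)-e(H[T])-t(|T|-1).
\]
Hence $\mu\le n^{d-|T|}p^{e(H)-e(H[T])}\bigl(|A|/(np^{|T|-1})\bigr)^t$, and \eqref{eq:link} completes the proof.
\end{proof}

\subsection{Stopping a partial clique}

A graph is \emph{$q$-degenerate} if its vertices can be ordered so that each has at most $q$ later neighbours. In the next lemma $m$, $q$ and $p=o(1)$ are arbitrary positive parameters.

\begin{lemma}[Online criterion]\label{lem:online}
There is $C_2=C_2(d)$ with the following property. Consider a random process that starts from the empty graph on $[n]$ and adds at most one edge at each of finitely many steps. Assume the following.
\begin{enumerate}
\item[(P1)] The process can be coupled with $\Gamma\sim\G(n,O(p))$ so that whp its final graph is an $O(q)$-degenerate subgraph of $\Gamma$ with at most $m/(\log n)^{C_2}$ edges.
\item[(P2)] Given the history at any step, any $k\le\binom d2$ current non-edges all become edges with probability $O(p^k)$.
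\end{enumerate}
Let $1\le c\le d-2$, and put
\[
 \Psi(z):=m\,n^{d-z}p^{r_z}\cdot
 \begin{cases}
 \min\{1,q/(np^{z-1})\}^{c+1-z},&2\le z\le c+1,\\[2pt]
 p^{\binom{z-c+1}2-1},&c+2\le z\le d.
 \end{cases}
\]
If $\Psi(z)=O(1)$ for all $2\le z\le d$, then whp the final graph contains no $K_d$.
\end{lemma}

\begin{proof}
A uniformly random assignment of $[n]$ to classes $U_1,\dots,U_d$ turns a given labelled clique into a copy of $K_d$ with probability $d^{-d}$. So it suffices to bound the probability of a copy of $K_d$ for a fixed partition.

List the edges of such a copy in order of appearance. Let $H$, a graph on $[d]$, be the shortest initial segment that contains a subgraph of minimum degree at least $c$. There are $O(1)$ possibilities for $H$, so we fix one. Without its last edge, $H$ is $(c-1)$-degenerate. Hence
\begin{equation}\label{eq:missing}
 \binom z2-e(H[T])\ge\binom{z-c+1}2-1\qquad\text{whenever }|T|=z\ge c+2.
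\end{equation}

Suppose that the event in (P1) and the conclusion of Lemma~\ref{lem:count} hold. Order the vertices of the final graph $G$ so that each $y$ has a set $A_y$ of $O(q)$ later neighbours. Then $\sum_y|A_y|=e(G)$. In any copy $x$ of $H$, consider the earliest vertex $x_u$ of the subgraph of minimum degree at least $c$. There is a $c$-set $I\subseteq N_H(u)$ with $x_v\in A_{x_u}$ for all $v\in I$. Moreover, $|I\setminus T|\ge c+1-|T|$ for every $T\ni u$. Sum the bound of Lemma~\ref{lem:count} over $u$, $I$ and $y$, with $A=A_y$. Put $k=\binom d2-e(H)$, so that
\[
 e(H)-e(H[T])+k=r_z+\binom z2-e(H[T])\qquad(|T|=z).
\]
Using \eqref{eq:missing}, we find that whp the number of copies of $H$ in $G$ is at most
\[
 Z:=O\bigl((\log n)^{C_1-C_2}p^{-k}\max_z\Psi(z)\bigr).
\]

Now list the copies of $H$ in order of creation, breaking ties by a fixed rule. Keep only those whose other $k$ pairs are non-edges at the time of creation. The clique we started from arises from an entry of this list. By (P2), for each $i$ the probability that the $i$-th entry exists and is completed to a clique is $O(p^k)$. So the probability of such a clique is at most $o(1)+O(Zp^k)$. This is $o(1)$ for $C_2=C_1+1$.
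\end{proof}

\subsection{Proof of the lower bound}

It remains to prove the lower bound in Theorem~\ref{thm:main} when $M_d>n$. If $M_d^*<2n\log^2n$, it follows from \eqref{eq:AK}. Otherwise choose $\nu$ with $m=m(\nu)=M_d^*/2$. Then $\lambda\ge1$, the number $\nu$ is not admissible, and $a\le d-3$ by Lemma~\ref{lem:exists}. Put $q=m/n\ge\log^2n$. We apply Lemma~\ref{lem:online} to the first $m/(\log n)^{C_2}$ rounds.

\paragraph{The assumptions on the process.}
By Chernoff's inequality, whp each vertex is revealed as $u_t$ at most $q$ times. Builder's graph then has an orientation with out-degrees at most $q$, so it is $2q$-degenerate. Condition on such a sequence $(u_t)$. For each vertex, take the union of the candidate sets offered with it. These unions are independent, have size at most $qs=np$, and have distributions invariant under permutations of the other vertices. Since $np\ge\log^2n$, they can be coupled whp inside independent binomial random sets of density $2p$. Forgetting directions gives (P1) with $\G(n,4p)$.

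A given pair is available in a given round with probability $2s/(n(n-1))$, and distinct edges need distinct rounds. A union bound over these rounds gives (P2).

\paragraph{The choice of $c$.}
Let $c$ be the least integer greater than $a$ with $Q(c)\ge0$. Since $Q(d-2)\ge0$, we have $c\le d-2$. Since $\nu$ is not admissible,
\begin{equation}\label{eq:fail}
 P(a,c)<0,\qquad Q(c')<0\quad\text{for }a<c'<c.
\end{equation}
Write $\Psi(z)=p^{-\psi(z)}$. We have $mn^{d-z}p^{r_z}=p^{-R(z)}$ and $q/(np^{z-1})=p^{\sigma+2-z}$. We show that $\psi(z)<0$ for every $z$.

\paragraph{The case $2\le z\le a+2$.}
Here $\psi(z)=P(z-2,c)$ by \eqref{eq:PR}. Put $i=c-a\ge1$. We claim that $\lambda\le i+1$. Otherwise $\nu>c$, and \eqref{eq:QR} gives $Q(c)=R(c+2)=2c-\sigma+E(c)$. Then
\[
 P(a,c)-Q(c)=i(\lambda-2)-\binom i2+(\sigma-a)\ge0,
\]
which contradicts $P(a,c)<0\le Q(c)$. Therefore $P(b+1,c)-P(b,c)=c-b-\lambda\ge0$ for $0\le b<a$. It follows that $\psi(z)\le P(a,c)<0$.

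\paragraph{The case $a+3\le z\le c+1$.}
Here $\psi(z)=R(z)\le Q(z-2)<0$, by \eqref{eq:QR} and \eqref{eq:fail}.

\paragraph{The case $z\ge c+2$.}
Here
\begin{equation}\label{eq:large}
 \psi(z)=R(z)+1-\binom{z-c+1}2=\nu+\lambda-\binom{d-c+1}2+(d-z)(\nu-c+1),
\end{equation}
which is at most $Q(c-1)$. If $c-1>a$, this is negative by \eqref{eq:fail}. If $c-1=a$, then $Q(a)=R(a+2)=P(a,c)<0$.

\medskip
By Lemma~\ref{lem:online}, every strategy whp fails to build $K_d$ in $M_d^*/(2(\log n)^{C_2})$ rounds. This completes the proof of Theorem~\ref{thm:main}.\hfill$\square$

\subsection{Related processes}

In the other models, only the total number of edges is limited. By the binomial tail bound and a union bound, whp every set of $h$ vertices of $\G(n,p)$ spans at most $3h^2p+3h\log n$ edges. A subgraph with $h$ vertices and at most $m$ edges therefore has minimum degree at most $\min\{2m/h,\ 6hp+6\log n\}$. So whp every subgraph with at most $m$ edges is $O(\sqrt{mp}+\log n)$-degenerate. We may thus take $q=\sqrt{mp}$ in (P1), provided that this is at least $\log n$.

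\begin{proof}[Proof of Theorem~\ref{thm:other}]
(a) Put $p=n^{-1/2}r^{1/8}$ for the Achlioptas process and $p=t/n^2$ for the budget-constrained process. In both cases let $m=n^{-2}p^{-7}$, which equals $n^{3/2}r^{-7/8}$ and $n^{12}/t^7$, respectively. Then $n^{-1/2}\le p\le n^{-3/8}$ and $q=1/(np^3)\ge n^{1/8}$.

In each process, the pairs offered for the first time form a uniformly random sequence of at most $n^2p$ distinct pairs. They lie whp in a coupled $\G(n,3p)$, which gives (P1). A union bound over the steps gives (P2), as before. With $d=5$ and $c=2$ we obtain
\[
 \Psi(2)\le\frac1{np^2}\le1,\qquad\Psi(3)=1,\qquad\Psi(4)=\frac1{np},\qquad\Psi(5)=\frac1{(np)^2}.
\]
Lemma~\ref{lem:online} applies.

(b) Put $n=p^{-2k}$, and allow $n/(\log n)^{C_2+1}$ queries. They touch fewer than $n$ vertices, so by symmetry we may play on $\G(n,p)$. Let $m=np$ and $q=p^{1-k}$. By Markov's inequality, whp at most $m/(\log n)^{C_2}$ queries find edges. Thus (P1) holds for the graph of found edges, and (P2) is immediate.

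Take $c=2k$. Write $\Psi(z)=p^{-\psi(z)}$ and $z=k+2-y$. Then
\[
 mn^{d-z}p^{r_z}=p^{-y(2k-3+y)/2},\qquad q/(np^{z-1})=p^y.
\]
If $y\ge0$, then $\psi(z)=y(2k-3+y)/2-y(k-1+y)=-y(y+1)/2\le0$. If $y<0$ and $z\le c+1$, then $y\ge1-k$, so $\psi(z)=y(2k-3+y)/2\le0$. If $z\ge c+2$, the expansion in \eqref{eq:large}, with $\nu=2k$ and $\lambda=0$, gives
\[
 \psi(z)=2k-\binom{k+2}2+(d-z)\le3k-1-\binom{k+2}2<0.
\]
Lemma~\ref{lem:online} applies again.
\end{proof}

\bigskip
Two questions remain open here. We do not know whether the factor $(\log n)^C$ in Theorem~\ref{thm:main} can be replaced by $\omega(n)$ for $d\ge5$ and $M_d>n$. Nor have we determined the exact exponents for all cliques in the Achlioptas process and in the query problem. Lemma~\ref{lem:count} restricts only the neighbours of one vertex of the clique, and exact results in those models seem to require restricting the other vertices too.

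\begin{thebibliography}{99}
\bibitem{AK} M. Akhmejanova and A. Kupavskii, Between the semi-random process and $\G(n,p)$, arXiv:2610.33854, 2026.
\bibitem{ALWZ} R. Alweiss, S. Lovett, K. Wu and J. Zhang, Improved bounds for the sunflower lemma, \emph{Ann. of Math.} 194 (2021).
\bibitem{AEPS} S. Antoniuk, A. Espuny D\'iaz, K. Petrova and M. Stojakovi\'c, On constructing small subgraphs in the budget-constrained random graph process, arXiv:2602.18325, 2026.
\bibitem{BMPR} N. Behague, T. Marbach, P. Pra{\l}at and A. Ruci\'nski, Subgraph games in the semi-random graph process and its generalization to hypergraphs, arXiv:2105.07034.
\bibitem{BHKPSS} O. Ben-Eliezer, D. Hefetz, G. Kronenberg, O. Parczyk, C. Shikhelman and M. Stojakovi\'c, Semi-random graph process, \emph{Random Structures Algorithms} 56 (2020).
\bibitem{CFGH} D. Conlon, J. Fox, A. Grinshpun and X. He, Online Ramsey numbers and the subgraph query problem, arXiv:1806.09726.
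\bibitem{FKM} A. Frieze, M. Krivelevich and P. Michaeli, Fast construction on a restricted budget, \emph{Random Structures Algorithms} (2025).
\bibitem{KS} M. Krivelevich and R. Sp\"ohel, Creating small subgraphs in Achlioptas processes with growing parameter, \emph{SIAM J. Discrete Math.} 26 (2012).
\bibitem{RR} V. R\"odl and A. Ruci\'nski, Threshold functions for Ramsey properties, \emph{J. Amer. Math. Soc.} 8 (1995).
\bibitem{Unruh} D. Unruh, Random oracles and auxiliary input, \emph{Advances in Cryptology, CRYPTO 2007}.
\end{thebibliography}

\end{document}
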